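\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\It}{\int_0^t\!\!\int}
\newcommand{\IT}{\int_0^T\!\!\int}
\DeclareMathOperator{\dv}{div}
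\allowdisplaybreaks

\begin{document}

\title[SPDEs with unbounded and degenerate coefficients]{A Short Proof of Well-Posedness for SPDEs with Unbounded and Degenerate Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} Stochastic partial differential equation, Galerkin method, Kato inequality, Maximum principle}

\begin{abstract}
X. Zhang proved existence, uniqueness, positivity and an $L^1$-bound for linear SPDEs with non-smooth coefficients, whose diffusion matrix may grow quadratically and lose ellipticity at infinity. We give a short proof of this theorem that needs no earlier solvability theory for SPDEs, no approximation of the coefficients and no commutator estimate. Existence comes from linear SDEs in finite dimensions, and the other assertions come from one estimate for the positive part of a solution. We then extend the argument to Zhang's three fully degenerate cases.
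\end{abstract}

\maketitle

\section{Introduction}

We study the linear stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
\mathrm{d}u_t=(\sL_tu_t+f_t)\dif t+(\sM^l_tu_t+g^l_t)\dif B^l_t,\qquad u|_{t=0}=u_0,
\end{equation}
on $[0,T]\times\mR^d$. Here $B^1,B^2,\dots$ are independent Brownian motions on a stochastic basis $(\Omega,\cF,P;(\cF_t))$ with the usual conditions, and
$$
\sL u:=\p_i(a^{ij}\p_ju)+\p_i(b^iu)+cu,\qquad \sM^lu:=\sigma^{il}\p_iu+h^lu,\qquad a^{ij}=a^{ji}.
$$
Repeated indices are summed. The coefficients and free terms depend on $(t,\omega,x)$ and are measurable for the product of the progressive and Borel $\sigma$-fields. We write $\dv a=(\p_ja^{ij})_i$, and regard $h$, $g$, $\sM u$, $\sigma\cdot\xi=(\sigma^{il}\xi_i)_l$ and $\dv\sigma=(\p_i\sigma^{il})_l$ as $l^2$-valued. The parabolic condition
\begin{equation}\label{par}
\sA(\xi):=2a^{ij}\xi_i\xi_j-|\sigma\cdot\xi|^2\ge\kappa(x)|\xi|^2,\qquad\xi\in\mR^d,
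\end{equation}
is always in force, with some function $\kappa\ge0$.

For bounded coefficients the theory of \eqref{SPDE} is classical, both when $\inf\kappa>0$ and when $\kappa=0$ and the coefficients are smooth (cf. \cite{KR,Ro,GGK}). Growing coefficients were treated in weighted spaces by Gy\"ongy and Krylov \cite{GK92}. For uniformly parabolic equations with bounded $a$, growing or singular lower order terms are allowed in \cite{Kr10,GK24}. Filtering equations with a constant leading part and coefficients of polynomial growth are studied in \cite{SZY}.

Zhang's main theorem \cite[Theorem 2.3]{Zh}, restated below as Theorem \ref{Main}, lets $a$ grow quadratically, $b$ grow linearly, $c$ be singular from below, and $\kappa$ tend to zero at infinity at any rate. We know of no proof other than the original one. The purpose of this note is to give a simpler proof, which differs from it in three places.

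\begin{enumerate}[(1)]
\item In \cite{Zh}, all coefficients are mollified and truncated, and the resulting equations are solved by the Krylov--Rozovskii theorem on degenerate SPDEs. We leave the coefficients alone and project the equation onto finitely many test functions. Since the solutions sought are distributional, no Gelfand triple is needed.
\item In \cite{Zh}, a mollifier is commuted with $\sL$ and $\sM$, and the errors are removed by the DiPerna--Lions lemma. We mollify the flux $a\nabla u+bu$ as a whole, so no commutator arises. A pointwise inequality then shows that $u^+$ is a subsolution.
\item In \cite{Zh}, positivity for growing coefficients uses a weight, while the $L^1$-bound needs a second approximation scheme. We compare the mass of $u^+$ in a ball with its mass in the doubled ball. This applies to every solution in the class and gives uniqueness, positivity and the $L^1$-bound at once.
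\end{enumerate}

The individual tools are old. The Galerkin method for SPDEs goes back to Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR}. The subsolution property is a stochastic form of Kato's inequality \cite{Ka}, and our derivation of It\^o's formula follows Krylov's proof of the maximum principle \cite{Kr07} (see also \cite{DM}). The supremum over balls in Proposition \ref{L1} is modelled on the norms of B\'enilan, Crandall and Pierre \cite{BCP}. From \cite{Zh} we keep the energy computations, the use of convex means, and the idea of working with a local inequality for $|u|$ or $u^\pm$. The degenerate cases also use ideas of DiPerna and Lions \cite{DL} and of Le Bris and Lions \cite{LL}.

Section 2 contains the statements. The whole proof of Theorem \ref{Main} is in Sections 3 and 4. Section 5 gives the changes needed for the three degenerate theorems of \cite{Zh}. The appendix proves a commutator lemma used only in Section 5, and shows by an example how one hypothesis of \cite[Theorem 2.6]{Zh} has to be read.

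\section{Statements of the Results}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\mR^d)$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the norms of $W^{1,2}$, $W^{2,2}$, also for $l^2$-valued functions. An integral without limits is over $\mR^d$, and $Q_r:=\{|x|<r\}$. For a Banach space $E$, $L^p(\Omega;C_w([0,T];E))$ consists of the adapted processes with weakly continuous paths and $\mE\sup_t\|u_t\|_E^p<\infty$. Put
$$
\mX:=L^2(\Omega;C_w([0,T];L^2)).
$$
The initial value is always $\cF_0$-measurable. Most of our arguments use only the following bounds, in which $\ell\ge1$ is a deterministic function in $L^1(0,T)$:
\begin{equation}\tag{H}\label{H}
\left\{
\begin{aligned}
&\frac{|a|}{1+|x|^2}+\frac{|\dv a|+|b|}{1+|x|}+|\dv b|+c^+\le\ell_t,\\
&|\sigma|^2+|\dv\sigma|^2+|h|^2+|\nabla h|^2\le\ell_t,\\
&c\in L^1(0,T;L^2(\Omega;L^2_{loc})).
\end{aligned}
\right.
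\end{equation}

\begin{definition}
A progressive process $u\in L^\infty(0,T;L^2(\Omega;L^2_{loc}))$ is a \emph{generalized solution} of \eqref{SPDE} if, for each $\phi\in C_0^\infty(\mR^d)$ and almost all $(t,\omega)$,
\begin{equation}\label{Gen}
(u_t,\phi)=(u_0,\phi)+\int_0^t\big[(u,\sL^*\phi)+(f,\phi)\big]\dif s+\int_0^t\big[(u,\sM^{l*}\phi)+(g^l,\phi)\big]\dif B^l_s,
\end{equation}
where $\sL^*\phi=\dv(a\nabla\phi)-b\cdot\nabla\phi+c\phi$ and $\sM^{l*}\phi=-\dv(\sigma^l\phi)+h^l\phi$ are the formal adjoints.
\end{definition}

\begin{remark}
By \eqref{H}, for $\phi$ supported in a ball $Q$,
\begin{equation}\label{test}
\int_0^T(\mE\|\sL_t^*\phi\|^2)^{1/2}\dif t\le C_Q\|\phi\|_{C^2},\qquad
\|\sM_t^*\phi\|^2\le C_Q\ell_t\|\phi\|^2_{C^1},
\end{equation}
and likewise for $\sL$ and $\sM$. If $u\in\mX$, both sides of \eqref{Gen} are continuous in $t$, so almost surely it holds for all $t$.
\end{remark}

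The main theorem follows from Propositions \ref{Ex}, \ref{Kato} and \ref{L1}. Its hypotheses are those of \cite[Theorem 2.3]{Zh}, except that $\kappa$ need not be differentiable. They imply \eqref{H}.

\begin{theorem}[Zhang]\label{Main}
Suppose that \eqref{par} holds with a continuous $\kappa>0$, and that
$$
\left\{
\begin{aligned}
&\frac{|a|}{1+|x|^2},\ \frac{|\dv a|}{1+|x|},\ |\sigma|,\ |\dv\sigma|,\ |h|,\ |\nabla h|\in L^\infty([0,T]\times\Omega\times\mR^d),\\
&\frac{|b|}{1+|x|},\ \dv b\in L^2(0,T;L^\infty(\Omega\times\mR^d)),\\
&c\in L^1(0,T;L^2(\Omega;L^2_{loc})),\quad c^+\in L^1(0,T;L^\infty(\Omega\times\mR^d)).
\end{aligned}
\right.
$$
Let the data satisfy
\begin{equation}\label{data}
\mE D<\infty,\qquad D:=\|u_0\|^2+\int_0^T(\|f_t\|^2+\|g_t\|_1^2)\dif t.
\end{equation}
Then \eqref{SPDE} has exactly one generalized solution such that
\begin{equation}\label{class}
u\in\mX,\qquad\mE\IT\kappa|\nabla u|^2<\infty.
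\end{equation}
When $g=0$, this solution has the following properties.
\begin{enumerate}[{\rm(I)}]
\item If $u_0\in L^1(\Omega\times\mR^d)$ and $f\in L^1([0,T]\times\Omega\times\mR^d)$, then $u\in L^1(\Omega;C_w([0,T];L^1))$ and
$$
\mE\sup_{t\le T}\int|u_t|\le C\,\mE\int|u_0|+C\,\mE\IT|f|,
$$
where $C$ does not depend on the data.
\item If $u_0\ge0$ and $f\ge0$, then almost surely $u_t\ge0$ for all $t$.
\end{enumerate}
\end{theorem}

The next statement collects the fully degenerate cases. It is proved in Section 5.

\begin{theorem}\label{Deg}
Suppose that \eqref{H} holds and $\kappa=0$. In each of the following cases, \eqref{SPDE} has exactly one generalized solution in the indicated class, and {\rm(I)} and {\rm(II)} hold when $g=0$.
\begin{itemize}
\item[{\rm(A)}] The coefficients $a,\sigma$ do not depend on $x$, $\nabla b\in L^1(0,T;L^2(\Omega;L^2_{loc}))$, and \eqref{data} holds. The class is $\mX$. Here the bound on $|b|$ in \eqref{H} may be replaced by
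\begin{equation}\label{altb}
|b|/(1+|x|)\in L^1(0,T;L^2(\Omega\times\mR^d)).
\end{equation}
\item[{\rm(B)}] We have $\Delta a^{ij}\xi_i\xi_j\le\ell_t|\xi|^2$ in the sense of distributions,
$$
\frac{|\nabla a|}{1+|x|}+|\nabla b|+|\nabla\dv b|+|c|+|\nabla c|+|\nabla\sigma|^2+|\nabla^2\sigma|^2+|\nabla^2h|^2\le\ell_t,
$$
and $\mE\|u_0\|_1^2+\mE\int_0^T(\|f\|_1^2+\|g\|_2^2)\dif t<\infty$. The class is $L^2(\Omega;C_w([0,T];W^{1,2}))$.
\item[{\rm(C)}] We have $a^{ij}=\hat\sigma^{il}\hat\sigma^{jl}$ with $|\nabla\hat\sigma|^2\le\ell_t$ and $|\hat\sigma\cdot\xi|^2\ge\alpha|\sigma\cdot\xi|^2$ for some $\alpha>1/2$, and $\nabla b\in L^1(0,T;L^2(\Omega;L^2_{loc}))$. Here $\nabla h$ is omitted from \eqref{H}, and \eqref{data} is assumed with $\|g\|$ in place of $\|g\|_1$. The class consists of the $u\in\mX$ with $\mE\int_0^T\|\hat\sigma\cdot\nabla u\|^2\dif t<\infty$, and the solution satisfies
\begin{equation}\label{estC}
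\mE\sup_{t\le T}\|u_t\|^2+\mE\int_0^T\big(\|\hat\sigma\cdot\nabla u\|^2+\|\sigma\cdot\nabla u\|^2\big)\dif t\le C\,\mE D.
\end{equation}
\end{itemize}
\end{theorem}

In (C), $\sigma\cdot\nabla u$ means the distribution $\dv(\sigma u)-u\dv\sigma$, and similarly for $\hat\sigma$. Cases (A) and (B) contain Theorems 2.4 and 2.5 of \cite{Zh}. Case (C) contains Theorem 2.6 there, provided the hypothesis on ``$\p_i\hat\sigma^{i\cdot}$'' is read as a bound on the full gradient. If only the divergence is bounded, uniqueness can fail (Example \ref{Counter}).

\section{Construction of a Generalized Solution}

The letter $C$ stands for constants that do not depend on the data or on approximation parameters. We begin with the energy inequality, which is needed only for test functions.

\begin{lemma}\label{En}
Under \eqref{H}, for $v\in C_0^\infty(\mR^d)$,
\begin{align}
2(\sL v,v)+\|\sM v+g\|^2&\le-\int\sA(\nabla v)+C(\ell\|v\|^2+\|g\|_1^2),\label{En1}\\
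|(\sM v+g,v)|^2&\le C\|v\|^2(\ell\|v\|^2+\|g\|^2).\label{En2}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{En1} equals
\begin{equation}\label{En3}
-\int\sA(\nabla v)+\int(\dv b+2c)v^2+\|hv+g\|^2+2(\sigma\cdot\nabla v,hv+g),
\end{equation}
and the last term is $-\int v^2\dv(\sigma^lh^l)-2\int v\dv(\sigma^lg^l)$. Also
$(\sM v+g,v)=\int(h-\frac12\dv\sigma)v^2+(g,v)$. Both claims now follow from \eqref{H} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{Ex}
Assume \eqref{H} and \eqref{data}, and let $\kappa$ be either continuous and positive, or identically zero. Then \eqref{SPDE} has a generalized solution $u\in\mX$ with
\begin{equation}\label{apriori}
\mE\sup_{t\le T}\|u_t\|^2+\mE\IT\kappa|\nabla u|^2\le C\,\mE D.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: projection.} Fix a countable set $\sD\subset C_0^\infty(\mR^d)$ such that every test function is a limit, in all $C^k$-norms, of elements of $\sD$ supported in a common ball. The Gram--Schmidt process turns $\sD$ into an orthonormal basis $(e_m)$ of $L^2$ with the same linear span. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, and consider in this span the equation
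$$
\mathrm{d}u^n=P_n(\sL u^n+f)\dif t+P_n(\sM^lu^n+g^l)\dif B^l,\qquad u^n_0=P_nu_0.
$$
By \eqref{test}, in coordinates it reads $\mathrm{d}y=(\mathrm{d}Z)y+\mathrm{d}K$, where $Z$ and $K$ are a matrix and a vector of continuous semimartingales. Such a linear SDE has a unique continuous adapted solution \cite[Chapter V]{Pr}.

Put $X_t=\|u^n_t\|^2$ and $X^*_t=\sup_{s\le t}X_s$. Since $P_n$ is a contraction, It\^o's formula and Lemma \ref{En} give
$$
X_t+\It\sA(\nabla u^n)\le C\Big(D+\int_0^t\ell X\dif s\Big)+M_t,\qquad
\langle M\rangle_t\le CX_t^*\Big(D+\int_0^t\ell X\dif s\Big),
$$
with a continuous local martingale $M$. Stop when $X$ reaches $\|u_0\|^2+R$. For the stopped processes, the inequalities of Davis and Young yield
$$
\mE\sup_{s\le t}|M_s|\le\tfrac12\mE X_t^*+C\,\mE D+C\int_0^t\ell_s\,\mE X_s^*\dif s.
$$
Applying Gronwall's lemma and letting $R\to\infty$, we get
\begin{equation}\label{gal}
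\mE\sup_{t\le T}\|u^n_t\|^2+\mE\IT\sA(\nabla u^n)\le C\,\mE D.
\end{equation}

\emph{Step 2: the limit.} By \eqref{gal}, $(u^n)$ is bounded in the Hilbert space $\mH$ of progressive processes with squared norm $\mE\IT(v^2+\kappa|\nabla v|^2)$. By weak compactness and Mazur's lemma, some convex combinations $v^n$ of $u^n,u^{n+1},\dots$ converge in $\mH$ to a limit $u$, and we may arrange that $\sum_n\|v^n-u\|^2_{\mH}<\infty$. By convexity, the $v^n$ satisfy \eqref{gal}. This gives the gradient bound in \eqref{apriori}. Moreover, for almost all $(t,\omega)$,
$$
\|u_t\|^2=\lim_n\|v^n_t\|^2\le\Gamma:=\liminf_n\sup_{s\le T}\|v^n_s\|^2,
$$
and $\mE\Gamma\le C\,\mE D$ by Fatou's lemma.

Let $\phi\in\sD$. By linearity, $v^n$ satisfies \eqref{Gen} for large $n$. The functions $t\mapsto\mE\|v^n_t-u_t\|^2$ are uniformly bounded and tend to zero almost everywhere. By \eqref{test}, It\^o's isometry and dominated convergence, each term of \eqref{Gen} converges in $L^1([0,T]\times\Omega)$. So $u$ satisfies \eqref{Gen} for $\phi\in\sD$ and, by \eqref{test} again, for every test function.

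\emph{Step 3: continuity.} Let $U^m_t$ be the right side of \eqref{Gen} with $\phi=e_m$. Almost surely, $\sum_m|U^m_t|^2=\|u_t\|^2\le\Gamma$ for almost all $t$. The partial sums are continuous in $t$, so $\sum_m|U^m_t|^2\le\Gamma$ for all $t$. Thus $\sum_mU^m_te_m$ is a version of $u$ with bounded paths and continuous coordinates. It is therefore weakly continuous, and it satisfies \eqref{apriori}.
\end{proof}

\section{Maximum Principle, Uniqueness and $L^1$-Integrability}

Fix a smooth probability density $\rho$ supported in $Q_1$, and let $v^\eps$ be the convolution of $v$ with $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. Fix also a smooth probability density $\zeta$ supported in $(0,1)$. For $\delta>0$, let $\beta=\beta_\delta$ vanish on $(-\infty,0]$ and satisfy $\beta''=\delta^{-1}\zeta(\cdot/\delta)$. Then
\begin{equation}\label{beta}
|\beta(r)-r^+|\le\delta,\quad 0\le\beta'\le1,\quad\lim_{\delta\to0}\beta'(r)=1_{r>0},\quad|r\beta''(r)|\le C1_{0<r<\delta}.
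\end{equation}
We first show that the positive part of a solution is a subsolution.

\begin{proposition}\label{Kato}
In the setting of Theorem \ref{Main}, let $g=0$ and let $u$ be any generalized solution satisfying \eqref{class}. Then for $0\le\phi\in C_0^\infty(\mR^d)$, almost surely for all $t$,
\begin{equation}\label{K}
(u_t^+,\phi)\le(u_0^+,\phi)+\int_0^t\big[(u^+,\sL^*\phi)+(f^+,\phi)\big]\dif s+\int_0^t(u^+,\sM^{l*}\phi)\dif B^l_s.
\end{equation}
\end{proposition}

\begin{proof}
Set
$$
F=a\nabla u+bu,\quad F_0=cu+f,\quad G=\sM u,\quad H=(\sigma^lh^l-b)\cdot\nabla u+\tfrac12|h|^2u.
$$
Parabolicity gives the pointwise inequality
\begin{equation}\label{point}
\tfrac12|G|^2-F\cdot\nabla u=-\tfrac12\sA(\nabla u)+uH\le uH.
\end{equation}
On any ball $Q$, $\kappa$ is bounded away from zero. Hence, almost surely,
\begin{equation}\label{int}
\nabla u,\ F,\ G\in L^2([0,T]\times Q),\qquad F_0,\ H\in L^1([0,T]\times Q).
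\end{equation}

Testing \eqref{Gen} with $\rho_\eps(x-\cdot)$ shows that $u^\eps(x)$ is a real It\^o process for each $x$, with
$\mathrm{d}u^\eps=(\dv F^\eps+F_0^\eps)\dif t+G^{l,\eps}\dif B^l$.
Apply It\^o's formula to $\beta(u^\eps(x))$, multiply by $\phi(x)$ and integrate in $x$. The stochastic Fubini theorem applies because $\sup_{x\in Q}|G^\eps(x)|\in L^2(0,T)$ almost surely. After one integration by parts,
\begin{align*}
(\beta(u^\eps_t),\phi)={}&(\beta(u^\eps_0),\phi)+\It\beta'(u^\eps)(\phi F_0^\eps-\nabla\phi\cdot F^\eps)+\int_0^t(\beta'(u^\eps)G^{l,\eps},\phi)\dif B^l_s\\
&+\It\phi\beta''(u^\eps)\big(\tfrac12|G^\eps|^2-F^\eps\cdot\nabla u^\eps\big).
\end{align*}
Let $\eps\to0$. The mollified functions converge in the spaces \eqref{int}, while $\beta'(u^\eps)$ and $\beta''(u^\eps)$ converge boundedly in measure. In particular, the integrand of the stochastic integral converges almost surely in $L^2(0,T;l^2)$, so this integral converges in probability, uniformly in $t$. Thus the identity holds with $\eps$ erased.

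By \eqref{point}, its last term is then at most $\IT\phi|u\beta''(u)||H|$. This tends to zero with $\delta$, by \eqref{beta} and dominated convergence. The other terms converge as before. Since $1_{u>0}\nabla u=\nabla u^+$, we obtain
$$
(u_t^+,\phi)\le(u_0^+,\phi)+\It\big[\phi(cu^++f^+)-\nabla\phi\cdot(a\nabla u^++bu^+)\big]+\int_0^t(\sM^lu^+,\phi)\dif B^l_s.
$$
Integrating by parts gives \eqref{K}.
\end{proof}

The next proposition turns this local inequality into a global one.

\begin{proposition}\label{L1}
Assume \eqref{H}, and let $u\in\mX$ satisfy \eqref{K} for all $0\le\phi\in C_0^\infty(\mR^d)$. If $\theta:=u_0^++\int_0^Tf^+\dif t$ belongs to $L^1(\Omega\times\mR^d)$, then
\begin{equation}\label{one}
\mE\sup_{t\le T}\int u_t^+\le C\,\mE\int\theta,\qquad\lim_{R\to\infty}\mE\sup_{t\le T}\int_{|x|\ge R}u_t^+=0,
\end{equation}
where $C$ depends only on $d$ and $\int_0^T\ell\dif t$.
\end{proposition}

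\begin{proof}
Take a smooth $\chi$ with $1_{Q_1}\le\chi\le1_{Q_2}$ and put $\chi_r=\chi(\cdot/r)$. By \eqref{H}, $|(\sL^*-c)\chi_r|+|\sM^*\chi_r|^2\le C\ell$ uniformly in $r\ge1$. Fix $R\ge1$, and let $(\phi,U)$ be one of the pairs
$$
(\chi_r,\ Q_{2r}),\quad r\ge R;\qquad\qquad(\chi_r-\chi_R,\ Q_R^c),\quad r\ge2R.
$$
Then $0\le\phi\le1_U$, $\sL^*\phi\le C\ell1_U$ and $|\sM^*\phi|^2\le C\ell1_U$. Write $Z_t(U)=\int_Uu_t^+$. In \eqref{K}, apply the Cauchy--Schwarz inequality in time to the drift and Davis's inequality to the martingale. This gives
\begin{equation}\label{loc}
\mE\sup_{s\le t}(u_s^+,\phi)\le\mE\int_U\theta+C\,\mE\Big(\int_0^t\ell_sZ_s(U)^2\dif s\Big)^{1/2}.
\end{equation}

Let $\mu_r(t)=\mE\sup_{s\le t}Z_s(Q_r)$. For the first pair, \eqref{loc} and Young's inequality yield
\begin{equation}\label{double}
\mu_r(t)\le\mE\int\theta+2^{-d-1}\mu_{2r}(t)+C\int_0^t\ell_s\,\mu_{2r}(s)\dif s,\qquad r\ge R.
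\end{equation}
Since $\mu_r(T)\le Cr^{d/2}\,\mE\sup_t\|u_t\|$, the nondecreasing function
$$
N(t):=\sup_{r\ge R}(R/r)^d\mu_r(t)
$$
is finite. Multiply \eqref{double} by $(R/r)^d$ and use $(R/r)^d\mu_{2r}\le2^dN$ to get
$$
N(t)\le\mE\int\theta+\tfrac12N(t)+C\int_0^t\ell_sN(s)\dif s.
$$
By Gronwall's lemma, $\mu_R(T)\le N(T)\le C\,\mE\int\theta$. Letting $R\to\infty$ proves the first claim.

For the second pair, let $r\to\infty$ in \eqref{loc}:
$$
\mE\sup_{t\le T}Z_t(Q_{2R}^c)\le\mE\int_{Q_R^c}\theta+C\,\mE\Big(\int_0^T\ell_sZ_s(Q_R^c)^2\dif s\Big)^{1/2}.
$$
By the first claim and dominated convergence, the right side tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Existence is Proposition \ref{Ex}. By Propositions \ref{Kato} and \ref{L1}, \eqref{one} holds for every solution in the class \eqref{class} with $g=0$ and integrable $\theta$. For the difference of two solutions with the same data, taken in either order, we have $\theta=0$; this proves uniqueness. Under the hypotheses of (II), the solution $-u$ has $\theta=0$, so $u\ge0$. Under those of (I), adding \eqref{one} for $u$ and $-u$ gives the $L^1$-bound. It also shows that $\sup_t\int_{|x|\ge R}|u_t|$ decreases to zero almost surely. Hence, for every $\psi\in L^\infty(\mR^d)$, the function $t\mapsto\int u_t\psi$ is the uniform limit of the continuous functions $(u_t,\psi1_{Q_R})$, and so is continuous.
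\end{proof}

\section{The Degenerate Cases}

In this section we prove Theorem \ref{Deg}. Proposition \ref{L1} and the argument just given use no ellipticity. So it suffices to construct a solution in each class, and to prove \eqref{K} for every solution in that class with $g=0$.

Condition \eqref{altb} needs only one change. Section 3 used the bound on $|b|$ only through \eqref{test}, which remains true. In Proposition \ref{L1}, all the cutoffs satisfy $|\nabla\phi|\le C(1+|x|)^{-1}1_{|x|\ge R}$. Thus $b\cdot\nabla\phi$ adds to the right sides of \eqref{loc} and \eqref{double} at most
$$
C\,\mE\int_0^T\!\!\int_{|x|\ge R}\frac{|u||b|}{1+|x|}.
$$
This tends to zero as $R\to\infty$, so \eqref{one} is unchanged.

\subsection*{Existence in cases (A) and (C)}
Case (A) is covered by Proposition \ref{Ex}. In case (C),
$$
\sA(\xi)\ge\frac{2\alpha-1}{1+\alpha}\big(|\hat\sigma\cdot\xi|^2+|\sigma\cdot\xi|^2\big).
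$$
So the last term of \eqref{En3} is at most $\frac12\int\sA(\nabla v)+C\|hv+g\|^2$, and \eqref{En1} holds with $\frac12\sA$ and $\|g\|$ in place of $\sA$ and $\|g\|_1$. In the proof of Proposition \ref{Ex}, give $\mH$ the squared norm $\mE\IT(v^2+|\hat\sigma\cdot\nabla v|^2+|\sigma\cdot\nabla v|^2)$. This space is complete because the derivatives are taken in the sense of distributions. The proof then yields a solution satisfying \eqref{estC}.

\subsection*{Case (B)}
Let $\Lambda=1-\Delta$. For $v\in C_0^\infty(\mR^d)$ put $\Xi=\ell\|v\|_1^2+\|g\|_2^2$. We claim that
\begin{equation}\label{H1}
2(\sL v,\Lambda v)+\|\sM v+g\|_1^2\le C\Xi,\qquad|(\sM v+g,\Lambda v)|^2\le C\|v\|_1^2\,\Xi.
\end{equation}
Write $v_k=\p_kv$, $g_k=\p_kg+v\p_kh$ and $p_k=\p_k\sigma\cdot\nabla v$. Then
$$
\p_k(\sM v+g)=\sM v_k+g_k+p_k,\qquad\|g_k\|_1^2+\|p_k\|^2\le C\Xi.
$$
The second bound in \eqref{H1} follows from \eqref{En2} for the pairs $(v,g)$ and $(v_k,g_k+p_k)$. For the first, apply \eqref{En1} to $(v,g)$ and $(v_k,g_k)$. What remains is the sum over $k$ of
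\begin{align*}
&2(\dv(v\p_kb)+v\p_kc,v_k)+2(hv_k+g_k,p_k)+\|p_k\|^2\\
&\qquad-\int\p_ka^{ij}\,\p_k(v_iv_j)+2\int\sigma^{il}\p_k\sigma^{jl}\,v_j\p_iv_k.
\end{align*}
The first line is at most $C\Xi$. The terms containing $a$ add up to at most $\ell\|\nabla v\|^2$, as one sees by mollifying $a$ and integrating by parts. For the last term, insert
$$
2v_j\p_iv_k=\p_i(v_jv_k)+\p_k(v_iv_j)-\p_j(v_iv_k)
$$
and integrate by parts once to get the bound $C\ell\|\nabla v\|^2$. This proves \eqref{H1}.

Now orthonormalize $\sD$ in $W^{1,2}$, and define $u^n$ in the span of $e_1,\dots,e_n$ by requiring \eqref{Gen} for $\phi=\Lambda e_1,\dots,\Lambda e_n$. Repeat the proof of Proposition \ref{Ex} with $\|\cdot\|_1$ for $\|\cdot\|$, with \eqref{H1} for Lemma \ref{En}, and with $\phi=\Lambda e_m$ in Step 3. It gives $u\in L^2(\Omega;C_w([0,T];W^{1,2}))$ satisfying \eqref{Gen} for $\phi\in\Lambda\sD$. This set is dense in the Schwartz space, on which $\Lambda$ is an isomorphism. The coefficients of $\sL^*$ are bounded by $C\ell_t(1+|x|^2)$ and those of $\sM^*$ by $C\ell_t^{1/2}$, so \eqref{Gen} extends to all test functions.

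For any solution in this class, \eqref{int} holds except that now $F\in L^1(0,T;L^2(Q))$, while $\nabla u\in L^\infty(0,T;L^2)$. We still have $F^\eps\to F$ and $F^\eps\cdot\nabla u^\eps\to F\cdot\nabla u$ in $L^1([0,T]\times Q)$. So the proof of Proposition \ref{Kato} applies and gives \eqref{K}.

\subsection*{Inequality (\ref{K}) in cases (A) and (C)}
Here $\nabla u$ need not be a function, and we use the commutator lemma of \cite{DL}, proved in the appendix. Put $[Y,v]_\eps=(Yv)^\eps-Yv^\eps$.

\begin{lemma}\label{Com}
Let $Q\Subset Q'$ be balls, $v\in L^2(Q')$, and $(p,r)=(2,1)$ or $(\infty,2)$. If $Y\in L^p(Q')$, then $[Y,v]_\eps\to0$ in $L^r(Q)$. If $Y\in W^{1,p}(Q')$, then $[Y,v]_\eps\to0$ in $W^{1,r}(Q)$. In each case, for $\eps<\mathrm{dist}(Q,\p Q')$, the norm of $[Y,v]_\eps$ is at most $C$ times the product of the norms of $Y$ and $v$. The same holds if $Y$ is $l^2$-valued, or if both factors are and $Yv$ is their scalar product.
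\end{lemma}

Let $u$ be a solution in the relevant class with $g=0$, and put $w=u^\eps$. Limits as $\eps\to0$ are taken for almost every fixed $\omega$, on $[0,T]\times Q$ with $Q$ any ball. The bounds in Lemma \ref{Com} allow dominated convergence in time. We claim that
\begin{equation}\label{moll}
\begin{gathered}
\mathrm{d}w=\big(\sL w+\tilde f+\dv(\hat\sigma^lS^l)\big)\dif t+(\sM^lw+\tilde g^l)\dif B^l,\\
\tilde f\to f\ \text{ in }L^1,\qquad\tilde g\to0\ \text{ and }\ S\to0\ \text{ in }L^2.
\end{gathered}
\end{equation}
In case (A) the term with $S$ is absent, and
$$
\tilde f=f^\eps+[c,u]_\eps+\dv[b,u]_\eps,\qquad\tilde g=[h,u]_\eps.
$$
Lemma \ref{Com} gives \eqref{moll}, and also $\nabla\tilde g\to0$ in $L^2$.

In case (C), put $V=\hat\sigma\cdot\nabla u$. By Lemma \ref{Com},
$$
S:=V^\eps-\hat\sigma\cdot\nabla w=\dv[\hat\sigma,u]_\eps-[\dv\hat\sigma,u]_\eps\to0\quad\text{in }L^2,
$$
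so $\hat\sigma\cdot\nabla w\to V$ in $L^2$. As $\alpha|\sigma\cdot\xi|^2\le|\hat\sigma\cdot\xi|^2$, the family $\sigma\cdot\nabla w$ is Cauchy in $L^2$, and its limit must be the distribution $\sigma\cdot\nabla u$. Hence $\tilde g:=(\sM u)^\eps-\sM w\to0$ in $L^2$. The second order part of $\sL u$ is $\dv(\hat\sigma^lV^l)$, and
$$
(\hat\sigma^lV^l)^\eps=a\nabla w+\hat\sigma^lS^l+[\hat\sigma^l,V^l]_\eps.
$$
So \eqref{moll} holds once we add $\dv[\hat\sigma^l,V^l]_\eps$, which tends to zero in $L^1$, to the $\tilde f$ of case (A).

Let $\gamma(r)=r\beta'(r)-\beta(r)$. Then $\gamma'(r)=r\beta''(r)$, $0\le\gamma\le\delta$, and
\begin{align*}
\beta'(w)\sL w&=\sL\beta(w)-\beta''(w)a^{ij}\p_iw\p_jw+\gamma(w)(c+\dv b),\\
\beta'(w)\sM w&=\sM\beta(w)+\gamma(w)h.
\end{align*}
Apply It\^o's formula to $\beta(w)$ as in Proposition \ref{Kato}, and drop the term $-\frac12\beta''(w)\sA(\nabla w)\le0$:
\begin{align*}
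(\beta(w_t),\phi)\le{}&(\beta(w_0),\phi)+\int_0^t\big[(\beta(w),\sL^*\phi)+(\tilde f^+,\phi)+J_1+J_2+J_3\big]\dif s\\
&+\int_0^t\big[(\beta(w),\sM^{l*}\phi)+J_4^l\big]\dif B^l_s,
\end{align*}
where
\begin{align*}
J_1&=\int\phi\big[\gamma(w)(c+\dv b)+\tfrac12\beta''(w)|hw+\tilde g|^2\big],&
J_2&=-\int S^l\hat\sigma^l\cdot\nabla(\phi\beta'(w)),\\
J_3&=\int\phi\beta''(w)(h^lw+\tilde g^l)\,\sigma^l\cdot\nabla w,&
J_4&=\int\phi\big[\gamma(w)h+\beta'(w)\tilde g\big].
\end{align*}
Let $\eps\to0$ and then $\delta\to0$. By \eqref{moll} and $\gamma(r)+r^2\beta''(r)\le C\delta$, we have $J_1\to0$ in $L^1(0,T)$ and $J_4\to0$ in $L^2(0,T;l^2)$. The term $J_2$ occurs only in case (C). It tends to zero in $L^1(0,T)$ because $\hat\sigma\cdot\nabla w$ is bounded in $L^2$. Finally, in case (A),
$$
J_3=-\int\gamma(w)\dv(\phi\sigma^lh^l)-\int\beta'(w)\dv(\phi\sigma^l\tilde g^l)\to0\quad\text{in }L^1(0,T).
$$
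In case (C), $J_3$ converges in $L^1(0,T)$ as $\eps\to0$ to $\int\phi\,u\beta''(u)h^l\sigma^l\cdot\nabla u$, which tends to zero with $\delta$ by \eqref{beta}. The remaining terms converge to those of \eqref{K}. This completes the proof of Theorem \ref{Deg}.\qed

\section{Appendix: Proof of Lemma \ref{Com} and an Example}

\begin{proof}[Proof of Lemma \ref{Com}]
Both $(Yv)^\eps$ and $Yv^\eps$ tend to $Yv$ in $L^r(Q)$, and H\"older's inequality bounds their norms. For $Y\in W^{1,p}(Q')$,
$$
\p_i[Y,v]_\eps(x)=\int\frac{Y(x-\eps z)-Y(x)}{\eps}\,v(x-\eps z)\,\p_i\rho(z)\dif z-v^\eps(x)\p_iY(x).
$$
For $|z|\le1$, the difference quotient is bounded in $L^p(Q)$ by $\|\nabla Y\|_{L^p(Q')}$, which gives the norm bound. It tends to $-z\cdot\nabla Y$ in $L^2(Q)$, boundedly if $p=\infty$. Also $v(\cdot-\eps z)\to v$ in $L^2(Q)$. Hence the integral tends in $L^r(Q)$ to $-v\,\p_jY\int z_j\p_i\rho\dif z=v\,\p_iY$, which cancels the limit of the last term.
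\end{proof}

\begin{example}\label{Counter}
We show that \cite[Theorem 2.6]{Zh} fails if only $\dv\hat\sigma$ is assumed bounded. Let $d=2$, and let $b,c,\sigma,h,f,g$ vanish. Choose real functions $\eta_m\in C_0^\infty(\mR\setminus\{0\})$ with $\sum_m\eta_m(s)^2=|s|^{3/4}$, and numbers $N_m$ so large that $q:=\sum_mN_m^{-2}|\eta_m'|^2\le1$. Let $(\hat\sigma^l)$ list the real and imaginary parts of the fields
$$
e^{\mathrm{i}N_mx_2}\big(\eta_m(x_1),\ \mathrm{i}N_m^{-1}\eta_m'(x_1)\big),\qquad m\ge1.
$$
Each $\hat\sigma^l$ is smooth, divergence free, and zero near $\{x_1=0\}$. Moreover $a=\mathrm{diag}(|x_1|^{3/4},q(x_1))$. So $|\hat\sigma|\le C(1+|x|)$ and $\dv a\in L^2_{loc}$, as \cite{Zh} requires.

The form $\sE(v,v)=\|\hat\sigma\cdot\nabla v\|^2$ is closed on $\{v\in L^2:\hat\sigma\cdot\nabla v\in L^2\}$. Let $H_0$ and $H_1$ be the closures, in the form norm, of $C_0^\infty$ and of $C_0^\infty+1_{x_1>0}C_0^\infty$. Since $|x_1|^{-3/4}$ is locally integrable, $\p_1v\in L^1_{loc}$ for all $v\in H_0$. Therefore $H_0\ne H_1$, and the restrictions of $\sE$ to these domains generate different symmetric semigroups on $L^2$. As $a^{11}$ vanishes on $\{x_1=0\}$, we have $\sE(v,\phi)=-(v,\sL^*\phi)$ for all $v\in H_1$ and $\phi\in C_0^\infty$. Thus both semigroups give generalized solutions in $C([0,T];L^2)$, with
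$$
\|u_t\|^2+2\int_0^t\|\hat\sigma\cdot\nabla u\|^2\dif s=\|u_0\|^2,
$$
and for some $u_0$ these solutions differ.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCP} P. B\'enilan, M. G. Crandall and M. Pierre, Solutions of the porous medium equation in $\mR^N$ under optimal conditions on initial values, {\it Indiana Univ. Math. J.} 33 (1984), 51--87.

\bibitem{DM} L. Denis and A. Matoussi, Maximum principle for quasilinear SPDE's on a bounded domain without regularity assumptions, arXiv:1201.1092.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} 98 (1989), 511--547.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, On the solvability of degenerate stochastic partial differential equations in Sobolev spaces, arXiv:1404.4401.

\bibitem{GK92} I. Gy\"ongy and N. V. Krylov, On stochastic partial differential equations with unbounded coefficients, {\it Potential Anal.} 1 (1992), 233--256.

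\bibitem{GK24} I. Gy\"ongy and N. V. Krylov, Once again on evolution equations with monotone operators in Hilbert spaces and applications, arXiv:2409.18242.

\bibitem{Ka} T. Kato, Schr\"odinger operators with singular potentials, {\it Israel J. Math.} 13 (1972), 135--148.

\bibitem{Kr07} N. V. Krylov, Maximum principle for SPDEs and its applications, in {\it Stochastic Differential Equations: Theory and Applications}, World Scientific, 2007; arXiv:math/0604125.

\bibitem{Kr10} N. V. Krylov, On divergence form SPDEs with growing coefficients in $W^1_2$ spaces without weights, {\it SIAM J. Math. Anal.} 42 (2010), 609--633.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, {\it J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, {\it Comm. Partial Differential Equations} 33 (2008), 1272--1317.

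\bibitem{Pa} E. Pardoux, {\it \'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris-Sud, 1975.

\bibitem{Pr} P. Protter, {\it Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem{Ro} B. L. Rozovskii, {\it Stochastic Evolution Systems}, Kluwer, 1990.

\bibitem{SZY} Z. Sun, S. Zhou and S. S.-T. Yau, Well-posedness of filtering equations in weighted Sobolev spaces with unbounded system coefficients, arXiv:2609.03549.

\bibitem{Zh} X. Zhang, Stochastic partial differential equations with unbounded and degenerate coefficients, arXiv:0908.2695. Statements and numbering refer to the version of August 2009.

\end{thebibliography}

\end{document}
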